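# Zero-knowledge graphs and the limits of capturing polynomial time with counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorems stating that fixed-point logic with counting (FPC) captures polynomial time on a graph class also bound the Weisfeiler–Leman dimension of that class. We show that bounded dimension does not imply capturing unless NP = RP. This holds already for graphs of dimension two and maximum degree three.

We also answer, under standard complexity hypotheses, Otto's questions about the $k$-variable counting logic $C^k$ for every $k\ge3$. FPC defines all $C^k$-invariant polynomial-time properties if and only if all disjoint NP pairs are separable in polynomial time. No logic captures these properties unless there is a complete disjoint NP pair. The $C^k$-invariant can be inverted in polynomial time if and only if P = NP.

All results come from one construction. It turns a solution of an NP problem into a graph from which the solution can be read in polynomial time. Three variables suffice to verify that the graph encodes a solution, yet its $C^k$-invariant can be computed without knowing one.

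## 1. Introduction

Graphs are finite, simple and uncoloured. *Subcubic* means of maximum degree at most three. A *property* is an isomorphism-closed class of graphs. FPC *captures* PTIME on a class $\mathcal K$ if every polynomial-time property agrees on $\mathcal K$ with an FPC sentence.

Write $G\equiv_kH$ if $G$ and $H$ satisfy the same sentences of $C^k$, first-order logic with counting quantifiers and $k$ variables. We say that $C^k$ *identifies* $G$ if $H\equiv_kG$ implies $H\cong G$. Equivalently, $G$ has Weisfeiler–Leman (WL) dimension at most $k-1$ [3].

### 1.1 The questions and previous work

Laubner [15] proved that FPC captures PTIME on interval graphs, but not on chordal graphs or incomparability graphs. Capturing is also known for classes with an excluded minor [8], permutation graphs [10] and classes of bounded rank width [9]. These positive results go through definable canonization, which implies bounded WL dimension. The negative results follow Cai, Fürer and Immerman [3] and exhibit non-isomorphic $\equiv_k$-equivalent graphs for every $k$. It is natural to ask whether such pairs are the only obstruction.

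1. Does FPC capture PTIME on every class of bounded WL dimension?

Lichter and Schweitzer [18] proved a statement of this kind for a much stronger logic, choiceless polynomial time with witnessed symmetric choice, on classes closed under individualization.

Let $\mathrm{PTIME}_k$ be the set of polynomial-time properties that are invariant under $\equiv_k$. Every FPC property lies in some $\mathrm{PTIME}_k$. Otto's programme [21] raises three further questions.

2. Is $\mathrm{FPC}=\bigcup_k\mathrm{PTIME}_k$?
3. Is there any logic, in Gurevich's sense [11], that captures $\mathrm{PTIME}_k$?
4. Can one construct a graph from its $C^k$-invariant (*inversion*), or choose canonical representatives of $\equiv_k$-classes (*canonization*), in polynomial time?

Otto [22] solved inversion and canonization for $k=2$, which gives positive answers to the two-variable versions of all four questions. Kiefer, Schweitzer and Selman [14] gave linear-time inversion for $k=2$. For $k\ge3$ variables *without* counting, Grohe [7] showed that polynomial-time canonization would imply $\mathrm{NP}\subseteq\mathrm{P/poly}$. To my knowledge, the questions with counting were open for every $k\ge3$. The separations of rank logic [16] and choiceless polynomial time [19] from PTIME do not address them.

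A related problem is to decide whether $C^k$ identifies a given graph. It is in P for $k=2$ [1, 14]. It is NP-hard when $k$ is part of the input [17], and a recent preprint shows EXPTIME-completeness in that setting [20]. For fixed $k\ge3$, Lichter, Raßmann and Schweitzer [17] proved P-hardness and asked whether the problem is in P.

### 1.2 Results

Say that *unambiguous SAT is easy* if some polynomial-time algorithm decides satisfiability correctly on all circuits with at most one satisfying assignment. This would imply NP = RP [24].

**Theorem A.** Fix $k\ge3$. FPC captures PTIME on the subcubic graphs identified by $C^k$ if and only if unambiguous SAT is easy.

Unless NP = RP, FPC fails to capture PTIME on the graphs of WL dimension at most two, even when they are also required to be subcubic, or chordal, or incomparability graphs.

**Theorem B.** The following are equivalent.

1. Every property in $\mathrm{PTIME}_3$ is FPC-definable.
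2. $\mathrm{FPC}=\bigcup_k\mathrm{PTIME}_k$.
3. Any two disjoint NP languages are separated by a language in P.

The last statement implies $\mathrm P=\mathrm{NP}\cap\mathrm{coNP}$, and so it fails if factoring is hard.

A disjoint NP pair $(U_0,U_1)$ is *complete* if for every disjoint NP pair $(L_0,L_1)$ some polynomial-time map sends $L_0$ into $U_0$ and $L_1$ into $U_1$. Two of the conjectures in Pudlák's programme [23] are that no complete pair exists and that UP has no many-one complete language.

**Theorem C.** If some logic captures $\mathrm{PTIME}_k$ for some $k\ge3$, then there is a complete disjoint NP pair, and UP has a many-one complete language.

So either conjecture implies the analogue of Gurevich's conjecture for $C^k$-invariant polynomial time.

**Theorem D.** Fix $k\ge3$.

1. Deciding whether a string is the $C^k$-invariant of a graph is NP-complete. Polynomial-time inversion is possible if and only if P = NP.
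2. Polynomial-time canonization for $\equiv_k$ is possible if and only if some polynomial-time algorithm, given a circuit and a satisfying assignment, returns a satisfying assignment that depends only on the circuit. This would imply NP = UP and collapse the polynomial hierarchy.
3. Deciding whether $C^k$ identifies a subcubic graph is coNP-complete. Moreover, for some $\varepsilon>0$ it is NP-hard to distinguish $N$-vertex subcubic graphs of WL dimension at least $\max(3,N^\varepsilon)$ from those of dimension at most two.

The threshold $k=3$ is optimal, by the two-variable results above. Complexity hypotheses cannot be avoided, since P = NP gives positive answers to Questions 1–4.

### 1.3 The construction

A *system* $\Phi$ is a nonempty list of equations over $\mathbb F_2$ in variables $x_1,\dots,x_n$. Each equation has the form
$$\sum_{(i,j)\in Q}x_ix_j=0,\qquad Q\subseteq\{0,\dots,n\}^2,$$
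where $x_0$ stands for $1$. We refer to the equation as $Q$. We require that the set $\operatorname{var}(Q)$ of nonzero indices occurring in $Q$ has size at most three, and that every variable occurs in some equation.

**Theorem E (zero-knowledge graphs).** For every system $\Phi$, integer $m\ge2$ and solution $a$ of $\Phi$, there is a subcubic graph $G(\Phi,m,a)$ such that the following hold.

- **Construction.** The graph is computable in time polynomial in $|\Phi|+m$.
- **Extraction.** Its isomorphism type determines $(\Phi,m,a)$. A polynomial-time algorithm decides whether a given graph is isomorphic to some $G(\Phi,m,a)$ and, if so, returns the triple.
- **Soundness.** For every $\Phi$ and $m$, one can compute in time polynomial in $|\Phi|+m$ a three-variable first-order sentence $\theta_{\Phi,m}$. Its graph models are exactly the copies of the graphs $G(\Phi,m,a)$, where $a$ ranges over the solutions of $\Phi$.
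- **Simulation.** For each $k\ge3$ there is an algorithm $\mathrm{Sim}_k(\Phi,m)$ running in time polynomial in $|\Phi|+m$. If $m\ge4k+5$, its output is the $C^k$-invariant of $G(\Phi,m,a)$ for every solution $a$.

The scheme is modelled on zero-knowledge proofs for NP [6]. Each bit of the solution is hidden as a global parity on a grid, as in [3]. The new step is to certify *quadratic* equations between hidden parities. The product of two parities is the parity of a tensor product on a four-dimensional grid. A chain has even parity exactly when it is a boundary, and a chain bounding it is a locally checkable certificate. A nonabelian group of local transformations makes this certificate unique up to isomorphism and hides the solution from every small part of the graph.

## 2. Preliminaries

We use the following form of the $C^k$-invariant. Colour the tuples $\bar v\in V(G)^k$ by their atomic types. Repeatedly refine the colour of $\bar v$ by the numbers
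$$N_j(\bar v,\beta)=\#\{y:\bar v[j/y]\text{ has colour }\beta\},$$
where $\bar v[j/y]$ is $\bar v$ with its $j$th entry replaced by $y$. After each round, rename the colours by lexicographic rank. Stop when the partition is stable.

The string $\operatorname{inv}_k(G)$ records $|V(G)|$ in unary. For each final colour it also records the atomic type, the numbers $N_j$, and the colours obtained by permuting positions.

We use three published facts.

- **(F1)** $\operatorname{inv}_k$ is computable in polynomial time, and $\operatorname{inv}_k(G)=\operatorname{inv}_k(H)$ if and only if $G\equiv_kH$ [3, 21].
- **(F2)** A property is FPC-definable if and only if, for some $k\ge3$, it can be decided in polynomial time from $\operatorname{inv}_k(G)$ [21].
- **(F3)** Subcubic graphs have a polynomial-time canonical form for isomorphism [2].

A first-order sentence with $k$ variables can be evaluated from $\operatorname{inv}_k(G)$ in time polynomial in the sentence and the invariant. One computes the set of colours satisfying each subformula, using the numbers $N_j$ for the quantifiers.

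Call a partition of $V(G)^k$ *equitable* if the cell of $\bar v$ determines its atomic type, the cells of its permutations, and, for each $j$, the number of $y$ with $\bar v[j/y]$ in any given cell. The *table* of the partition lists its cells with these data. By induction, every colouring in the refinement is constant on cells. So the refinement can be run on the table, and $\operatorname{inv}_k(G)$ is computable from the table in time polynomial in its size and $|V(G)|$.

## 3. Certifying equations between hidden parities

Fix $\Phi$ and $m$ throughout Sections 3–6. All chains have coefficients in $\mathbb F_2$.

Let $\Lambda$ be the path on $[m]=\{1,\dots,m\}$, viewed as a cell complex. Put $X=\Lambda^2$ and $Y=X\times X=\Lambda^4$. Both are contractible cubical complexes. Products of cells extend bilinearly to maps
$$\otimes:C_p(X)\times C_q(X)\to C_{p+q}(Y),\qquad
\partial(\alpha\otimes\beta)=\partial\alpha\otimes\beta+\alpha\otimes\partial\beta .$$
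For tuples of chains indexed by $0,\dots,n$, write
$$Q(\alpha,\beta)=\sum_{(i,j)\in Q}\alpha_i\otimes\beta_j .$$
The *parity* of a $0$-chain is the sum of its coefficients. It is multiplicative under $\otimes$, and boundaries have parity $0$.

### 3.1 Configurations

Fix the vertex $o=(1,1)$ of $X$. A *configuration* $\omega=(c,w)$ consists of chains $c_1,\dots,c_n\in C_0(X)$ and a chain $w_Q\in C_1(Y)$ for each equation $Q$. We always put $c_0=o$. The configuration is *valid for $Q$* if
$$\partial w_Q=Q(c,c).\tag{1}$$
It is *valid* if it is valid for every equation. Its *value* is the vector of parities of $c_1,\dots,c_n$. Taking parities in (1) shows that the value of a valid configuration solves $\Phi$.

For $a\in\mathbb F_2^n$, let $\omega^a$ be the configuration with $c_i=a_io$ and $w=0$. It is valid for every equation that $a$ satisfies.

### 3.2 The group

Let $\Gamma$ consist of the pairs $(h,u)$ with $h_1,\dots,h_n\in C_1(X)$ and $u_Q\in C_2(Y)$ for each $Q$. Put $h_0=0$, and define
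$$(h',u')(h,u)=\bigl(h+h',\ (u_Q+u'_Q+Q(h,h'))_Q\bigr).\tag{2}$$
By bilinearity this is a group, with identity $(0,0)$. Define
$$(h,u)(c,w)=\bigl(c+\partial h,\ (w_Q+Q(h,c)+Q(c,h)+Q(h,\partial h)+\partial u_Q)_Q\bigr).\tag{3}$$

**Lemma 1.** Formula (3) is a group action. It preserves the value, and it preserves the defect $\partial w_Q+Q(c,c)$ of each equation. Every valid configuration of value $a$ lies in the orbit of $\omega^a$.

*Proof.* Apply $(h,u)$ and then $(h',u')$, and compare the result with applying $(h+h',u+u')$. The $c$-parts agree. The $w_Q$-parts differ by
$$Q(\partial h,h')+Q(h,\partial h')=\partial Q(h,h'),$$
which is exactly the contribution of the extra term in (2). So (3) is an action.

Adding boundaries preserves parities. Both $\partial w_Q$ and $Q(c,c)$ change by
$$Q(\partial h,c)+Q(c,\partial h)+Q(\partial h,\partial h),$$
so the defect is preserved.

Let $(c,w)$ be valid of value $a$. Since $X$ is connected, there are $h_i$ with $\partial h_i=c_i+a_io$. After applying $(h,0)$ we have $c_i=a_io$. As $a$ is a solution, (1) now gives $\partial w_Q=0$. Since $H_1(Y)=0$, we can write $w_Q=\partial u_Q$. Applying $(0,u)$ yields $\omega^a$. ∎

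### 3.3 Locality

An element of $\Gamma$ is a binary vector with two kinds of coordinates. An *edge coordinate* $(i,e)$ holds $h_i(e)$, for an edge $e$ of $X$. A *face coordinate* $(Q,f)$ holds $u_Q(f)$, for a $2$-cell $f$ of $Y$.

Call a set $S$ of coordinates *closed* if, whenever $(Q,e\times e')\in S$ for edges $e,e'$ of $X$, it also contains $(i,e)$ and $(i,e')$ for all $i\in\operatorname{var}(Q)$. For closed $S$, formula (2) defines a group $\Gamma_S$ on $\mathbb F_2^S$, and restriction $g\mapsto g|_S$ is a surjective homomorphism. Let $\langle z\rangle$ be the least closed set containing the coordinate $z$. All its members other than $z$ are edge coordinates.

A *site* is a triple $t=(Q,p,q)$, where $Q$ is an equation and $(p,q)$ is a vertex of $X\times X$. The site *sees* these entries of a configuration:

- $c_i(p)$ and $c_i(q)$, for $i\in\operatorname{var}(Q)$;
- $w_Q(d)$, for the edges $d$ of $Y$ at $(p,q)$.

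Let $\omega_t$ be the list of these entries, and $\Omega_t$ the set of all possible lists. Whether (1) holds at the vertex $(p,q)$ depends only on $\omega_t$. If it holds, call $\omega_t$ *valid*. Put
$$S_t=\{(i,e):i\in\operatorname{var}(Q),\ e\text{ contains }p\text{ or }q\}\ \cup\ \{(Q,f):f\text{ contains }(p,q)\}.$$
This set is closed and has at most $48$ elements.

The list $(g\omega)_t$ depends only on $g|_{S_t}$ and $\omega_t$. This is clear for the $c$-entries. An edge of $Y$ at $(p,q)$ is either $e\times q$ with $p\in e$, or $p\times e$ with $q\in e$. By (3), its $w_Q$-entry changes by
$$\sum_{(i,j)\in Q}h_i(e)\,(c_j+\partial h_j)(q)+\partial u_Q(e\times q)
\quad\text{or}\quad
\sum_{(i,j)\in Q}c_i(p)\,h_j(e)+\partial u_Q(p\times e),$$
respectively. Both expressions use only the stated data. Hence $\Gamma_{S_t}$ acts on $\Omega_t$.

## 4. Structures with three-variable axioms

A *sort* is a nonempty closed subset of some $S_t$. If $S'\subseteq S$ are sorts, one can pass from $S$ to $S'$ through sorts by deleting one coordinate at a time, face coordinates first.

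For any configuration $\omega$ we define a structure $A(\omega)$. Its universe is the disjoint union of the groups $\Gamma_S$ over all sorts $S$. It has the following relations:

- a unary predicate for each sort;
- for each sort $S$ and $g\in\Gamma_S$, the map $\gamma\mapsto g\gamma$ on $\Gamma_S$;
- for sorts $S'\subset S$ with $|S\setminus S'|=1$, the restriction map $\Gamma_S\to\Gamma_{S'}$;
- for each site $t$, the labelling $\chi_t:\Gamma_{S_t}\to\Omega_t$ given by $\chi_t(\gamma)=\gamma\omega_t$, with one unary predicate per label.

We represent maps by their graphs and unary predicates by loops, and list the relations in a fixed order. In front of them we put a *header*. Its $j$th relation is the identity relation if the $j$th bit of a prefix-free code of $(\Phi,1^m)$ is $1$, and is empty otherwise.

Thus $A(\omega)$ has binary relations $R_1,\dots,R_s$, each with in-degree and out-degree at most two. The signature depends only on $(\Phi,m)$, and the structure has size polynomial in $|\Phi|+m$.

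Consider the following axioms.

- **(A1)** The header is correct. The sort predicates partition the universe into nonempty sets. The multiplication relations for $S$ define a regular left action of $\Gamma_S$ on sort $S$.
- **(A2)** Each restriction relation is a map between the indicated sorts. Composites along any two deletion sequences from $S$ to $S'$ agree. Writing the composite as $x\mapsto x|_{S'}$, we have $(gx)|_{S'}=g|_{S'}\,x|_{S'}$.
- **(A3)** The label predicates for $t$ define a map $\chi_t$ from sort $S_t$ to the valid elements of $\Omega_t$, and $\chi_t(gx)=g\chi_t(x)$.
- **(A4)** Suppose $x$ has sort $S_t$, $y$ has sort $S_{t'}$, and $x|_{\langle z\rangle}=y|_{\langle z\rangle}$ for all $z\in S_t\cap S_{t'}$. Then $\chi_t(x)$ and $\chi_{t'}(y)$ agree on every entry seen by both sites.

Functionality of a relation can be expressed with three variables. So can any composite of binary relations, by reusing variables. Apart from functionality and nonemptiness, the axioms are universal statements about at most two elements, built from such composites. All sets $\Gamma_S$ and $\Omega_t$ have bounded size. The axioms therefore form a three-variable first-order sentence $\alpha_{\Phi,m}$, computable in polynomial time.

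**Lemma 2.** The models of $\alpha_{\Phi,m}$ are exactly the copies of the structures $A(\omega)$ with $\omega$ valid. Given a model, such an $\omega$ can be computed in polynomial time.

*Proof.* Let $\omega$ be valid. Axioms (A1)–(A3) hold in $A(\omega)$ by construction and Lemma 1. In (A4), the vectors $x$ and $y$ agree on their common coordinates, so they are restrictions of a single $g\in\Gamma$. Their labels are $(g\omega)_t$ and $(g\omega)_{t'}$, which agree on common entries.

Conversely, let $B$ be a model. We construct elements $b_S$, one of each sort, such that $b_S|_{S'}=b_{S'}$ whenever $S'\subseteq S$.

For each edge coordinate $z$, choose $b_{\langle z\rangle}$ arbitrarily from the two elements of its sort. Call an element $x$ of sort $S$ *aligned* if $x|_{\langle z\rangle}=b_{\langle z\rangle}$ for all edge coordinates $z\in S$. By (A2), any element can be aligned by multiplying it by a suitable $(h,0)$. For each face coordinate $z$, choose an aligned element $b_{\langle z\rangle}$.

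We claim that each sort $S$ has a unique element $b_S$ with $b_S|_{\langle z\rangle}=b_{\langle z\rangle}$ for all $z\in S$.

For existence, start with an aligned $x$ of sort $S$. For each face coordinate $z\in S$, write $b_{\langle z\rangle}=g_z\,x|_{\langle z\rangle}$. Both $b_{\langle z\rangle}$ and $x|_{\langle z\rangle}$ are aligned, so the edge coordinates of $g_z$ vanish. Let $u(z)$ be its remaining coordinate. Then $(0,u)x$ has the required restrictions.

For uniqueness, suppose $x$ and $gx$ have the same restrictions to all $\langle z\rangle$ with $z\in S$. By regularity every $g|_{\langle z\rangle}$ is trivial, so $g$ is trivial. This proves the claim. Uniqueness also gives $b_S|_{S'}=b_{S'}$.

By (A4), the lists $\chi_t(b_{S_t})$ agree on common entries. Every entry of a configuration is seen by some site, so these lists define a configuration $\omega$. It is valid by (A3). The maps $\gamma\mapsto\gamma b_S$ are bijections by (A1), and they preserve all relations by (A1)–(A3). Together they form an isomorphism $A(\omega)\to B$. Every step takes polynomial time. ∎

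## 5. Local isomorphisms extend

A *window* is a pair $W=(T,I)$, where $T$ is a set of equations and $I\subseteq[m]$. Inclusion and union of windows are componentwise. The *sites of $W$* are the $(Q,p,q)$ with $Q\in T$ and $p,q\in I^2$. Let $A(\omega)|W$ be the substructure induced on the sorts contained in $S_t$ for some site $t$ of $W$. It may be empty.

For $g\in\Gamma$, let $\rho_g$ send $\gamma\in\Gamma_S$ to $\gamma(g|_S)^{-1}$.

**Lemma 3.** The map $\rho_g$ is an isomorphism $A(\omega)\to A(g\omega)$. Every isomorphism $A(\omega)|W\to A(\omega')|W$ is the restriction of some $\rho_g$, and then $(g\omega)_t=\omega'_t$ for all sites $t$ of $W$.

*Proof.* Right multiplication commutes with left multiplication and with restriction. Also $\gamma(g|_{S_t})^{-1}(g\omega)_t=\gamma\omega_t$. This proves the first statement.

Given an isomorphism on $W$, let $b_S$ be the image of the identity of $\Gamma_S$. For $z\in S$ we have $b_S|_{\langle z\rangle}=b_{\langle z\rangle}$. So the vectors $b_S$ agree on common coordinates and are restrictions of one element $g^{-1}\in\Gamma$. The isomorphism commutes with left multiplication, so it agrees with $\rho_g$. Preservation of labels gives $\omega_t=(g^{-1}\omega')_t$. ∎

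For $I\subsetneq[m]$, let $X_I$ be the subcomplex of $X$ formed by the cells with no vertex in $I^2$. Define $Y_I$ in the same way, using $I^4$.

**Lemma 4.** $X_I$ is connected, and $H_1(Y_I)=0$.

*Proof.* Let $\Lambda^d_I\subseteq\Lambda^d$ consist of the cells with no vertex in $I^d$. A product cell has a vertex in $I^d$ exactly when each factor has a vertex in $I$. Hence
$$C_*(\Lambda^d,\Lambda^d_I)\cong C_*(\Lambda,\Lambda^1_I)^{\otimes d}.$$
Since $\Lambda$ is connected and $\Lambda^1_I$ is nonempty, $H_0(\Lambda,\Lambda^1_I)=0$. The Künneth formula gives $H_j(\Lambda^d,\Lambda^d_I)=0$ for $j<d$. As $\Lambda^d$ is contractible, the long exact sequence gives $\widetilde H_j(\Lambda^d_I)=0$ for $j\le d-2$. Take $d=2$ and $d=4$. ∎

In the next lemma, the two configurations may have different values.

**Lemma 5 (extension).** Let $W=(T,I)\subseteq W'=(T',I')$ with $I'\ne[m]$. Let $\omega$ and $\omega'$ be valid for all equations in $T'$. Then every isomorphism $A(\omega)|W\to A(\omega')|W$ extends to an isomorphism $A(\omega)|W'\to A(\omega')|W'$.

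*Proof.* By Lemma 3, after replacing $\omega$ by a translate, we may assume that the given isomorphism is the identity and that $\omega_t=\omega'_t$ at all sites of $W$. It suffices to transform $\omega$ so that it agrees with $\omega'$ at all sites of $W'$, using only group elements that vanish on $S_t$ for all sites $t$ of $W$. Such elements leave $\omega_t$ unchanged at those sites.

Write $\omega=(c,w)$ and $\omega'=(c',w')$. Choose $r\in[m]\setminus I'$ and put $o'=(r,r)$.

*Step 1: move the differences between $c$ and $c'$ to $o'$.* Let $\delta_i$ be the parity of $c_i+c'_i$. Choose $h_i$ with
$$\partial h_i=c_i+c'_i+\delta_io'.$$
For $i\in\operatorname{var}(Q)$ with $Q\in T$, the right side vanishes on $I^2$. By Lemma 4 we can then choose $h_i$ inside $X_I$. With these choices $(h,0)$ vanishes on the required coordinates. Apply it to $\omega$. Now every $c_i+c'_i$ is supported on $o'$.

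*Step 2: move the differences between $w$ and $w'$ out of $W'$.* Let
$$Z=(\{o'\}\times X)\cup(X\times\{o'\}).$$
This complex is connected, and $Z\subseteq Y_{I'}\subseteq Y_I$. For $Q\in T'$, validity gives
$$\partial(w_Q+w'_Q)=Q(c+c',c)+Q(c',c+c').$$
The right side is supported on $Z$, and it has parity $0$ because it is a boundary. So there is $d_Q\in C_1(Z)$ such that $w_Q+w'_Q+d_Q$ is a cycle. Choose $u_Q$ with
$$\partial u_Q=w_Q+w'_Q+d_Q.$$
If $Q\in T$, then $w_Q$ and $w'_Q$ agree on all edges meeting $I^4$. The cycle then lies in $Y_I$, and by Lemma 4 we choose $u_Q$ inside $Y_I$. Put $u_Q=0$ for $Q\notin T'$.

The element $(0,u)$ vanishes on the required coordinates. After applying it, $w_Q=w'_Q+d_Q$ for all $Q\in T'$. No site of $W'$ sees an entry at $o'$ or on an edge of $Z$. So the two configurations now agree at all sites of $W'$. ∎

## 6. Proof of Theorem E

### 6.1 Encoding structures as graphs

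Let $D_s$ be the tree consisting of a path $p_{-2},p_{-1},p_0,\dots,p_{2s}$ and a leaf $\ell_j$ attached to $p_j$ for each $1\le j\le2s$. Call $p_{-2}$ the *root*. It is the only leaf with no other leaf within distance three. Every vertex is determined by its distance from the root and by whether it is a leaf.

For a structure $B$ with binary relations $R_1,\dots,R_s$, define a graph $\operatorname{enc}(B)$ as follows. Take one copy of $D_s$ for each element. For every $j$ and every $(x,y)\in R_j$, add a triangle whose vertices are called *tail*, *head* and *tip*. Join the tail to $\ell_{2j-1}$ in the copy for $x$, and the head to $\ell_{2j}$ in the copy for $y$.

The graph has no other triangles. Hence encodings can be recognized in polynomial time, and $s$ and $B$ can be recovered up to isomorphism. If all relations have in-degree and out-degree at most two, the graph is subcubic.

**Lemma 6.** From a three-variable sentence $\alpha$ over $R_1,\dots,R_s$ one can compute, in time polynomial in $|\alpha|+s$, a three-variable sentence whose graph models are exactly the copies of $\operatorname{enc}(B)$ with $B\models\alpha$.

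*Proof.* Let $F$ be the subgraph induced on the vertices that lie on no triangle. Three variables suffice to define $F$, the leaves of $F$, and distance at most $d$ in $F$, the last by a formula of length $O(d)$. The description of $D_s$ above therefore gives, for each $p\in D_s$, a polynomial-size formula "$x$ has role $p$" that is correct in encodings. Our sentence states the following.

1. $F$ is nonempty and each of its vertices has exactly one role. A vertex of role $p$ has exactly one $F$-neighbour of role $p'$ for each neighbour $p'$ of $p$ in $D_s$, and no other $F$-neighbours.
2. Each vertex outside $F$ has at most one neighbour in $F$, and any such neighbour has a role $\ell_i$. Call the vertex a tail if $i$ is odd, a head if $i$ is even, and a tip if it has no neighbour in $F$. It has exactly one neighbour of each of the other two kinds and none of its own kind.
3. An adjacent tail and head are attached to leaves of roles $\ell_{2j-1}$ and $\ell_{2j}$ for the same $j$. If two distinct tails are attached to the same leaf, their heads are attached to different leaves.

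These statements need only three variables. For the last one, use the composite relation "the head adjacent to $x$ is attached to $y$".

By (1), $F$ is a covering of the tree $D_s$, and so it is a disjoint union of copies of $D_s$. Each remaining vertex lies on a triangle, so by (2) these vertices form disjoint triangles. By (3), the graph is an encoding.

Finally, add $\alpha$ with its quantifiers relativized to roots. Replace each atom $R_j(x,y)$ by the statement that there is a walk from $x$ to $y$ with the sequence of roles
$$p_{-2},\dots,p_{2j-1},\ell_{2j-1},\text{tail},\text{head},\ell_{2j},p_{2j},\dots,p_{-2}.$$
This again takes three variables and polynomial size. ∎

### 6.2 Construction, soundness and extraction

Define
$$G(\Phi,m,a)=\operatorname{enc}(A(\omega^a)).$$
This graph is subcubic and computable in polynomial time.

Let $\theta_{\Phi,m}$ be obtained from $\alpha_{\Phi,m}$ by Lemma 6. By Lemmas 1–3, the models of $\alpha_{\Phi,m}$ are exactly the copies of the $A(\omega^a)$ with $a$ a solution. This proves soundness.

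For extraction, decode the graph to a structure and read $(\Phi,1^m)$ from the header. Check the signature and $\alpha_{\Phi,m}$, rejecting if any step fails. Then compute $\omega$ by Lemma 2 and return its value. By Lemma 3, applied to the window $(\Phi,[m])$, isomorphic structures come from configurations in the same orbit. So the value depends only on the isomorphism type.

### 6.3 Simulation

Fix $k$ and assume $m\ge4k+5$. Let $a$ be a solution, $A=A(\omega^a)$ and $G=\operatorname{enc}(A)$. We describe an equitable partition of $V(G)^k$ whose table can be computed without $a$.

Give each vertex of $G$ a *tag*. For a vertex in the tree of an element $x$, the tag consists of the sort of $x$ and the role of the vertex. For a vertex in the triangle of $(x,y)\in R_j$, it consists of the sort of $x$, the index $j$, and the kind of the vertex. There are polynomially many possible tags.

For each possible tag $\tau$, take the first site $t=(Q,p,q)$ such that $S_t$ contains its sort. Let $W(\tau)=(\{Q\},I)$, where $I$ is the set of the at most four numbers occurring in $(p,q)$. Whenever $(x,y)\in R_j$, the sort of $y$ is a subset of the sort of $x$. Hence all vertices with tag $\tau$ lie in the induced subgraph $\operatorname{enc}(A|W(\tau))$.

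For a $k$-tuple $\bar v$, let $W(\bar v)$ be the union of the windows of its tags. The *local type* of $\bar v$ consists of:

- its sequence of tags;
- the isomorphism type of $A|W(\bar v)$, with the elements or pairs underlying $v_1,\dots,v_k$ distinguished in order.

The number of elements of this structure is bounded in terms of $k$. A canonical name for the local type can therefore be computed in polynomial time by trying all orderings of the elements.

*The partition into local types is equitable.* A local type determines the atomic type and the local types of the permuted tuples. Let $\bar v$ and $\bar v'$ have the same local type. Then some automorphism of $A|W(\bar v)$ induces a map taking $\bar v$ to $\bar v'$.

Fix a tag $\tau$ and put $W'=W(\bar v)\cup W(\tau)$. The index set of $W'$ has at most $4k+4<m$ elements. By Lemma 5, the automorphism extends to $A|W'$. The extension induces a permutation $y\mapsto y'$ of the vertices with tag $\tau$. It preserves sorts, so it restricts to every subwindow. Consequently $\bar v[j/y]$ and $\bar v'[j/y']$ have the same local type for every $j$. Letting $\tau$ vary proves equitability.

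*The table is computable without $a$.* Go through all sequences $(\tau_1,\dots,\tau_k,\tau)$ of possible tags. Let $W'=(T',I')$ be the union of their windows. The equations in $T'$ involve at most $3(k+1)$ variables. By exhaustive search, find an assignment $b$ satisfying $T'$, with all other variables set to zero. If there is none, then $\Phi$ is unsatisfiable and the simulator outputs the empty string.

Lemma 5, applied to the empty window inside $W'$, gives
$$A(\omega^b)|W'\cong A(\omega^a)|W'.$$
Build the structure on the left and its encoding. For each tuple $\bar v$ with tags $\tau_1,\dots,\tau_k$, compute its local type, its atomic type and the local types of its permutations. For each $j$, count the local types of $\bar v[j/y]$ as $y$ ranges over the vertices with tag $\tau$. By the displayed isomorphism, these are exactly the corresponding entries of the table for $G$.

This yields the whole table in polynomial time, and hence $\operatorname{inv}_k(G)$. The algorithm uses only $\Phi$ and $m$. We cut it off at its polynomial time bound, so that it also runs in polynomial time on unsatisfiable systems. Theorem E is proved. ∎

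## 7. Proofs of Theorems A–D

A NAND gate $x_l=1+x_ix_j$ and a condition $x_i=0$ or $x_i=1$ are equations of the permitted form. An unused variable can be placed in the trivial equation $x_ix_i+x_ix_0=0$. So every circuit gives a system whose solutions correspond bijectively to its satisfying assignments, by adjoining the gate values.

Likewise, an NP verifier gives a polynomial-time map $x\mapsto\Phi_x$ such that the solutions of $\Phi_x$ correspond bijectively to the witnesses for $x$. The witness is an initial segment of the solution. We append variables that are forced to spell out a code of $x$. Then systems of the form $\Phi_x$ can be recognized in polynomial time.

Let $\Phi^{(j)}$ and $a^{(j)}$ be obtained by exchanging the first and $j$th variables. By soundness, if $\Phi$ has exactly one solution $a$, then $C^3$ identifies $G(\Phi,m,a)$ for every $m$.

**Lemma 7.** For every FPC sentence $\psi$ there are an integer $m$ and a polynomial-time algorithm which, given $\Phi$ alone, outputs the truth value of $\psi$ in $G(\Phi,m,a)$ for every solution $a$.

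*Proof.* Take $k$ from (F2) and put $m=4k+5$. Run the algorithm from (F2), with a polynomial clock, on $\mathrm{Sim}_k(\Phi,m)$. ∎

### Proof of Theorem A

Let $\mathcal P$ consist of the copies of all graphs $G(\Phi,m,a)$ with $a_1=1$. By extraction, it is a polynomial-time property.

Suppose an FPC sentence $\psi$ agrees with $\mathcal P$ on all graphs $G(\Phi,m,a)$ for which $a$ is the only solution of $\Phi$. This holds if FPC captures PTIME on the subcubic graphs identified by $C^k$.

Given a system $\Phi$ with at most one solution, apply Lemma 7 to $\Phi^{(1)},\dots,\Phi^{(n)}$. If a solution $a$ exists, the answers are $a_1,\dots,a_n$. Testing this vector decides satisfiability. So unambiguous SAT is easy.

Conversely, suppose unambiguous SAT is easy. By fixing bits one at a time, we can find the satisfying assignment of any circuit that has exactly one. Let $G$ be subcubic and identified by $C^k$. From $\operatorname{inv}_k(G)$, build a circuit accepting the adjacency matrices that are subcubic, have this invariant, and equal their own canonical form from (F3). It accepts exactly one matrix. So a copy of $G$ can be computed from $\operatorname{inv}_k(G)$ in polynomial time. Compose this procedure with the algorithm for any polynomial-time property, and impose a polynomial clock. By (F2) the result is FPC-definable, and it agrees with the property on the class.

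It remains to treat chordal and incomparability graphs. We adapt the incidence constructions in [15]. Let $G=(V,E)$ be one of our graphs, so that $G$ is subcubic and $|V|>4$.

- Let $G'$ be the incidence graph on $V\cup E$, with $V$ made into a clique. It is a split graph and hence chordal. The set $V$ consists of its vertices of degree greater than two.
- Add to the incidence graph a new vertex adjacent to all of $V$, and let $G''$ be the complement. It is the complement of a bipartite graph and hence an incomparability graph. Before complementing, the new vertex is the only one of degree greater than four, and $V$ is its neighbourhood.

In both cases $C^3$ can define $V$ and the original adjacency. It can also state that the graph has the described form, with each edge-vertex attached to its own pair of vertices of $V$. So $G'$ and $G''$ are identified by $C^3$ whenever $G$ is.

Moreover, $G$ can be recovered from either graph in polynomial time, and both are first-order interpretable in $G$. Capturing on either class would therefore give a sentence for "the recovered graph is in $\mathcal P$". Pulling it back through the interpretation gives a sentence $\psi$ as above. Then unambiguous SAT is easy, and NP = RP by [24]. ∎

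*Remark.* If $\mathrm P\ne\mathrm{UP}$, the counterexample class can be chosen decidable in polynomial time. Take an unambiguous verifier for a language outside P, and use the copies of all graphs $G(\Phi_x^{(j)},m,a)$. The same proof applies.

### Proof of Theorem B

The implication (2)⇒(1) is immediate.

(3)⇒(2). Let $\mathcal P\in\mathrm{PTIME}_k$, where we may assume $k\ge3$. The languages
$$\{\operatorname{inv}_k(G):G\in\mathcal P\}\quad\text{and}\quad\{\operatorname{inv}_k(G):G\notin\mathcal P\}$$
are disjoint. They are in NP, because the invariant contains the number of vertices in unary. A polynomial-time separator makes $\mathcal P$ FPC-definable by (F2).

(1)⇒(3). Let $L=(L_0,L_1)$ be a disjoint NP pair. Form $\Phi_x$ from the verifier that accepts $(b,y)$ when $y$ witnesses $x\in L_b$. If $x\in L_b$, then $\Phi_x$ is satisfiable and all its solutions have first bit $b$.

Let $\mathcal P_L$ consist of the copies of all graphs $G(\Phi_x,m,a)$ with $a_1=1$. It is a polynomial-time property by extraction. If $H\equiv_3G(\Phi_x,m,a)$, then soundness gives $H\cong G(\Phi_x,m,a')$ for some solution $a'$, and $a'_1=a_1$. Hence $\mathcal P_L\in\mathrm{PTIME}_3$.

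By (1), an FPC sentence defines $\mathcal P_L$. The algorithm of Lemma 7, run on $\Phi_x$, separates $L_0$ from $L_1$. ∎

### Proof of Theorem C

A logic in the sense of [11] has a decidable set of sentences. If it captures $\mathrm{PTIME}_k$, each sentence can be translated effectively into a polynomial-time algorithm for the property it defines. We use only the following weaker hypothesis.

> There is a computable sequence of pairs $(M_i,k_i)$, with $k_i\ge3$, such that the machine $M_i$ decides a $\equiv_{k_i}$-invariant property, and every property in $\mathrm{PTIME}_3$ is decided in polynomial time by some $M_i$.

The proof thus also covers logics for $\bigcup_k\mathrm{PTIME}_k$ in which a variable bound can be computed from each sentence. The passage from enumerations to complete problems follows a standard pattern [5, 12].

For a solution $a$ of $\Phi$, consider the process that computes $(M_i,k_i)$, constructs $G(\Phi,4k_i+5,a)$, and runs $M_i$ on it. Say that $(i,\Phi,a)$ *yields $b$ within $t$* if this process outputs the bit $b$ in at most $t$ steps. With $t$ in unary, this can be checked in polynomial time. By simulation and (F1), the output bit depends only on $i$ and $\Phi$.

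For $b\in\{0,1\}$, define
$$U_b=\{(i,\Phi,1^t):\ (i,\Phi,a)\text{ yields }b\text{ within }t\text{ for some solution }a\}.$$
These are disjoint NP languages. Given a disjoint NP pair $L$, choose $i$ such that $M_i$ decides the property $\mathcal P_L$ from the previous proof in polynomial time. For a sufficiently large polynomial $p$, the map
$$x\mapsto(i,\Phi_x,1^{p(|x|)})$$
sends $L_b$ into $U_b$. So $(U_0,U_1)$ is complete.

Next, let $U$ consist of the triples $(i,\Phi,1^t)$ for which some solution $a$ satisfies
$$(i,\Phi^{(j)},a^{(j)})\text{ yields }a_j\text{ within }t\qquad\text{for every }j.$$
There is at most one such $a$, because $i$ and $\Phi^{(j)}$ determine its $j$th bit. Hence $U\in\mathrm{UP}$.

Given a language in UP, form $\Phi_x$ from an unambiguous verifier. The copies of the graphs $G(\Phi_x^{(j)},m,a)$ with $a_1=1$ form a polynomial-time property. All these graphs are identified by $C^3$, so the property is in $\mathrm{PTIME}_3$. Let $M_i$ decide it in polynomial time. For a sufficiently large polynomial $p$, the map $x\mapsto(i,\Phi_x,1^{p(|x|)})$ reduces the language to $U$. ∎

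### Proof of Theorem D

**(1)** The set of invariants is in NP, since one can guess the graph. For hardness, given $\Phi$, put $m=4k+5$ and $\sigma=\mathrm{Sim}_k(\Phi,m)$. Evaluate $\theta_{\Phi,m}$ on $\sigma$ by the procedure of Section 2, rejecting malformed strings. Output $\sigma$ if the evaluation accepts. Otherwise output the empty string, which is not an invariant.

If $\Phi$ is satisfiable, the output is an invariant by simulation and soundness. Conversely, if the output is $\operatorname{inv}_k(H)$, then $H\models\theta_{\Phi,m}$, so $\Phi$ is satisfiable. This proves NP-completeness.

A polynomial-time inversion algorithm would decide this problem, because its output can be checked. If P = NP, inversion can be done by NP search.

**(2)** A canonization is a map $\kappa$ such that $\kappa(G)\equiv_kG$, and $\kappa(G)=\kappa(H)$ whenever $G\equiv_kH$. Given a circuit and a satisfying assignment, form the corresponding system $\Phi$ and solution $a$. By simulation, $\kappa(G(\Phi,4k+5,a))$ does not depend on $a$. By soundness and extraction, a solution of $\Phi$ can be read from it. This gives the required algorithm.

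Conversely, suppose such an algorithm exists. From $\operatorname{inv}_k(G)$, build a circuit accepting the adjacency matrices with that invariant. Applying the algorithm to this circuit and the matrix of $G$ canonizes $\equiv_k$.

Given such an algorithm, each satisfiable circuit has exactly one satisfying assignment that the algorithm maps to itself. Guessing this assignment shows NP = UP. It also gives a single-valued NP function that selects a satisfying assignment of each satisfiable formula. By [13], the existence of such a function collapses the polynomial hierarchy.

**(3)** A graph $\equiv_k$-equivalent to a subcubic graph $G$ is subcubic and has the same number of vertices. By (F1) and (F3), a non-isomorphic equivalent graph is a polynomially checkable witness that $G$ is not identified. So the problem is in coNP.

Given a circuit $C(y)$, form a circuit that accepts exactly the all-zero string $(0,0\cdots0)$ and the strings $(1,y)$ with $C(y)=1$. Let $\Phi$ be its system, and let $a$ be the solution corresponding to the all-zero string. Put $K=|\Phi|+k$ and construct
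$$G=G(\Phi,4K+5,a).$$
This takes polynomial time, and $G$ has $N\le K^{O(1)}$ vertices.

If $C$ is unsatisfiable, then $a$ is the only solution, so $C^3$ identifies $G$. Otherwise there is a second solution $a'$. The graph $G(\Phi,4K+5,a')$ is $\equiv_K$-equivalent to $G$ by simulation, and is not isomorphic to $G$ by extraction. Then $C^k$ does not identify $G$, and the WL dimension of $G$ is at least $K\ge\max(3,N^\varepsilon)$ for an absolute constant $\varepsilon>0$. ∎

A graph has WL dimension at most two exactly when its coherent closure is separable [4]. So part (3) also shows that deciding separability of coherent configurations is coNP-hard.

## 8. What remains open

Theorem C does not settle Gurevich's conjecture, even conditionally. A logic for all of PTIME need not allow its $\equiv_k$-invariant sentences to be recognized.

The classes in Theorem A are not closed under induced subgraphs. Whether bounded WL dimension implies capturing on hereditary classes, the setting of [15], remains open. Unless NP = RP, a proof would have to use the hereditary assumption.
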